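# An iterated-logarithm price of an unknown horizon for private continual counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A private counter publishes the running total of a stream of event counts. The most accurate known counters are tuned to the length $T$ of the stream, and their normalized root mean squared error is $\pi^{-1}\log T+O(1)$. The optimal error for streams of unknown length was open, and was not known to be larger. We show that it is $\pi^{-1}(\log t+\log\log t)+O(1)$ at time $t$. An explicit matrix mechanism meets this bound at all times. No mechanism satisfying zero-concentrated differential privacy, even a biased or nonlinear one, improves on it by more than a constant at all large times. For correlated Gaussian noise we also determine the constant: the optimal error is $\pi^{-1}\log(16\,t\log t)+o(1)$. The lower bounds resemble a duality argument over geometrically spaced horizons that Corenflos introduced for e-processes.

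## 1 Introduction

### 1.1 Private counters and the minimax regret

Let $x=(x_1,x_2,\ldots)$ be a stream of nonnegative integers, where $x_t$ is the number of events at time $t$, and let $S_t=x_1+\cdots+x_t$. Two streams are neighbours if they differ by one event. Fix $\mu>0$. A *counter* is a randomized algorithm that outputs an estimate $Y_t$ of $S_t$ after reading $x_1,\ldots,x_t$, and that satisfies

$$\mathcal D_\alpha(P_{x,T}\,\|\,P_{x',T})\le\alpha\mu^2/2\tag{1}$$

for all neighbours $x,x'$, all $\alpha>1$ and all $T$. Here $P_{x,T}$ is the distribution of $(Y_1,\ldots,Y_T)$ on input $x$, and $\mathcal D_\alpha$ is the Rényi divergence. Condition (1) is $\mu^2/2$-zero-concentrated differential privacy (Bun and Steinke, 2016). It is implied by $\mu$-Gaussian differential privacy (Dong et al., 2022). A counter *with horizon $T$* need only run until time $T$. The normalized error at time $t$ is

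$$\sigma_t=\mu\,\sup_x\{\mathbb E_x(Y_t-S_t)^2\}^{1/2}.$$

A counter is *Gaussian* if $(Y_t-S_t)_{t\ge1}$ is a centred Gaussian process whose distribution does not depend on $x$. This class contains the Gaussian matrix mechanisms (Li et al., 2015). The privacy of a Gaussian counter depends only on the Mahalanobis length of the shift caused by one event. Our statements about Gaussian counters therefore also cover binary streams and $(\varepsilon,\delta)$-privacy.

We compare a counter with the best one for each separate horizon, through

$$\sigma^\star_T=\inf\max_{t\le T}\sigma_t,\qquad\Gamma_T=\inf\max_{t\le T}(\sigma_t-\sigma^\star_t),\tag{2}$$

where both infima run over counters with horizon $T$. We call $\sigma_t-\sigma_t^\star$ the regret at $t$, and $\Gamma_T$ the minimax regret. It measures the cost of not knowing when, before $T$, the stream will end.

### 1.2 Known results and open questions

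Dwork et al. (2010) and Chan et al. (2011) introduced private continual counting and the binary tree mechanism. For a known horizon, the best Gaussian counter has error $\pi^{-1}\log T+O(1)$. This follows from Mathias (1993), and the square-root factorization attains it (Fichtenberger et al., 2023; Henzinger et al., 2023). Later work has concentrated on efficiency (Dvijotham et al., 2024) and on the additive constant (Henzinger et al., 2025). All these factorizations calibrate their noise to $T$.

Less is known for unbounded streams. The doubling construction of Chan et al. (2011) preserves the order of the error, but it divides the privacy budget between two mechanisms. Jacobsen and Fawaz (2025) avoid doubling by perturbing the square-root factorization, and obtain a smooth variance of order $(\log t)^{2+2\alpha}$ for each $\alpha>0$. These results leave open the optimal error on unbounded streams, and whether it differs from the optimal error for a known horizon.

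We are not aware of a proof that $\Gamma_T$ is unbounded, even within the Gaussian class. The lower bounds for arbitrary mechanisms of Edmonds et al. (2020) and Henzinger et al. (2023) lose a constant factor, so they cannot detect a second-order term.

### 1.3 Contributions

Theorem 1 answers both questions. The minimax regret over all counters is $\pi^{-1}\log\log T+O(1)$, and the optimal error profile of Gaussian counters is $\pi^{-1}\log(16\,t\log t)+o(1)$.

The form of the minimax regret in (2) comes from Corenflos (2026), who proved that e-processes can have a minimax regret of order $\log\log T$ relative to the optimal e-variables at fixed horizons. Like ours, his dual certificate spreads its weight evenly over about $\log T$ geometrically spaced horizons and ties them together. The logarithm of their number then appears in the bound. In his setting, data-dependent stopping times provide the tie. In ours, it is a random stream with intensity proportional to $1/t$, whose early events remain in every later total.

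We need three tools.

- An exact square root of the summation matrix for an arbitrary clock gives the upper bound (Proposition 1).
- The trace-norm bound for matrix mechanisms holds for all counters, with a remainder that costs only a constant in the error (Lemma 1).
- A comparison of Kalman filters evaluates the certificate with the sharp constant (Lemma 2).

All proofs are in the supplementary material.

## 2 Setting and basic bounds

Logarithms are natural, and constants in $O(\cdot)$ depend at most on $\mu$. Let $A$ be the summation matrix, with $A_{ti}=\mathbf 1(i\le t)$, and let $D=A^{-1}$. The unit vectors are $e_i$. Write $f_r=4^{-r}\binom{2r}{r}$, so that $(1-z)^{-1/2}=\sum_rf_rz^r$. With $\gamma$ denoting Euler's constant, Watson (1930) proved that

$$\pi\sum_{r=0}^Nf_r^2=\log(16N)+\gamma+O(1/N).\tag{3}$$

A *clock* is a positive nonincreasing sequence $(h_t)$. For $i\le t$, define

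$$K_{ti}=\frac1\pi\int_0^\infty\lambda^{-1/2}\prod_{j=i}^t(1+\lambda h_j)^{-1}\,\mathrm d\lambda .$$

**Proposition 1** (Square root for a clock). *Let $(h_t)$ be a finite or infinite clock.*

*(i) For $i\le t$, $\sum_{j=i}^tK_{tj}h_jK_{ji}=1$.*

*(ii) For $i\le t$, $h_tK_{ti}^2\le f_{t-i}^2$, with equality if the clock is constant. For $i<t$, $\pi K_{ti}^2\le(h_{i+1}+\cdots+h_t)^{-1}$.*

*(iii) Let $\phi_j>0$ satisfy $\sum_{j\ge i}K_{ji}^2h_j/\phi_j\le1$ for every $i$, and let $\xi_j$ be independent standard normal variables. Then*

$$Y_t=S_t+\mu^{-1}\sum_{j\le t}K_{tj}(h_j\phi_j)^{1/2}\xi_j$$

*is a Gaussian counter with $\sigma_t^2=\sum_{j\le t}K_{tj}^2h_j\phi_j$.*

A constant clock with constant $\phi_j$ gives the usual square-root factorization. With geometric $\phi_j$, it corresponds to the square-root factorization of exponentially decaying sums (Henzinger et al., 2024).

## 3 A lower bound by duality

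A *certificate* of length $n$ consists of weights $q_1\ge\cdots\ge q_{n+1}>0$ on the inputs and $w_1,\ldots,w_n>0$ on the outputs. Let $Q$ and $W$ be the corresponding $n\times n$ diagonal matrices, and set

$$B=W^{1/2}AQ^{1/2},\qquad\Lambda_t=q_1+\cdots+q_t,\qquad a_t=q_{t+1}/\Lambda_{t+1}.$$

The trace norm $\|B\|_*$ is the sum of the singular values of $B$.

**Lemma 1** (Duality). *Suppose that $w_t\le\epsilon^2q_{t+1}$ for all $t\le n$, with $\epsilon>0$. Every counter with horizon $n$ satisfies*

$$\Lambda_n+\sum_{t=1}^nw_t\sigma_t^2\ge2\|B\|_*-d\,\epsilon^2\Lambda_n\log(e\Lambda_n/q_n),\tag{4}$$

*with $d=64\mu^2e^{\mu^2}$. For Gaussian counters, (4) holds with $d=0$.*

The Gaussian case is the standard dual bound on the factorization norm. For an arbitrary counter, we draw a Poisson stream and reveal its events gradually. The divergence between neighbouring inputs then splits into contributions from all scales, and each contribution is nearly quadratic. The semigroup computation is the one behind the Poisson logarithmic Sobolev inequality (Wu, 2000; Klartag and Lehec, 2019). Eldan et al. (2020) use covariances along a Gaussian interpolation in a related way.

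**Lemma 2** (Value of a certificate). *If $\beta_t=(w_t\Lambda_t/a_t)^{1/2}$ is nondecreasing in $t$, then*

$$\|B\|_*\ge\frac1\pi\sum_{t=1}^na_t\beta_t\log(16/a_t).$$

**Remark 1.** On an interval $[T/r,T]$, the square-root counter tuned to $T$ has regret at most $\pi^{-1}\log r+O(1)$, by Proposition 2 below. A certificate can therefore prove an unbounded regret only if it involves an unbounded number of dyadic scales.

## 4 Counting without a horizon

### 4.1 The benchmark

Lemmas 1 and 2 with uniform input weights identify the benchmark in (2), over all counters.

**Proposition 2.** *For every $\mu>0$, $\sigma^\star_T=\pi^{-1}\log T+O(1)$. The square-root counter attains this value.*

### 4.2 A clock that slows down

We tie the clock in Proposition 1 to the weights by $h_t=\log(\phi_t/\phi_{t-1})$. The squared sensitivity of the $t$th input is then close to $\log(16/h_t)/(\pi\phi_t)$, and $\sigma_t^2$ is close to $\phi_t\log(16/h_t)/\pi$. This suggests solving $\pi\phi_t=\log(16/h_t)$. For $t\ge16$, we use the slightly larger function

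$$\phi(t)=\pi^{-1}\log\{16\,t(\log t+2\log\log t)\}.$$

**Proposition 3** (Upper bound). *There is an absolute integer $t_0$ such that $\phi_t=\phi(t+t_0)$ and $h_t=\log(\phi_t/\phi_{t-1})$ satisfy the assumptions of Proposition 1(iii). For every $t\ge1$, the resulting counter has $\sigma_t\le\phi(t+t_0)$. In particular,*

$$\sigma_t\le\pi^{-1}\log(16\,t\log t)+O(\log\log t/\log t).$$

### 4.3 The iterated-logarithm rate

For the lower bound, we take $q_t\approx1/t$ on $[n^\delta,n]$, so that every dyadic block carries the same input weight. Then $1/a_t$ is about $t$ times the number of blocks before $t$, up to a constant factor. This number is typically of order $\log n$, and its logarithm enters through Lemma 2.

**Proposition 4** (Lower bound). *Let $\delta\in(0,1)$, let $d$ be as in Lemma 1, and fix*

$$b<-\frac{\pi^2(1+3d/\delta^2)}{6\log(1/\delta)}.$$

*For all sufficiently large $n$, every counter with horizon $n$ has $\pi\sigma_t>\log(16\,t\log t)+b$ for some $t\in[n^\delta,n]$. For Gaussian counters, one may take $d=0$.*

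Together, Propositions 2–4 give the main result.

**Theorem 1** (Price of an unknown horizon). *Let $\mu>0$.*

*(i) As $T\to\infty$, $\Gamma_T=\pi^{-1}\log\log T+O(1)$. The counter of Proposition 3, which uses no horizon, has regret at most $\pi^{-1}\log\log t+O(1)$ at all $t\ge3$.*

*(ii) Every Gaussian counter satisfies*

$$\limsup_{t\to\infty}\{\sigma_t-\pi^{-1}\log(16\,t\log t)\}\ge0,\tag{5}$$

*and the counter of Proposition 3 gives equality.*

*(iii) For an arbitrary counter, the left-hand side of (5) is at least $-c_\mu$. Here $c_\mu<\infty$ depends only on $\mu$, and $c_\mu\to0$ as $\mu\to0$.*

## 5 Discussion

Up to an additive constant in the error, not knowing the horizon costs as much as lengthening a known horizon from $t$ to $t\log t$. At $t=10^9$, the term $\pi^{-1}\log\log t$ is about $0.96$, against $6.60$ for $\pi^{-1}\log t$. We have not optimized $t_0$ or the cost of generating the noise.

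For non-Gaussian counters, our lower bound uses streams with arbitrarily many events per time step. Some such assumption is needed. On binary streams, a counter can update only every $\lceil(\log T)^{1/2}\rceil$ steps and accept a bias of that size. This lowers the error for a known horizon to $\pi^{-1}(\log T-\frac12\log\log T)+O(1)$.

We do not determine the coefficient of the iterated logarithm for biased counters on binary streams. We also do not know whether a non-Gaussian counter can make the left-hand side of (5) negative at a fixed $\mu$.

# Supplementary material

## S1 Proofs

### S1.1 Proof of Proposition 1

(i) Restrict all matrices to the first $n$ indices, and let $H=\operatorname{diag}(h_j)$. Forward substitution gives $(\lambda H+D)^{-1}_{ti}=\prod_{j=i}^t(1+\lambda h_j)^{-1}$ for $i\le t$. With $K_{ti}=0$ for $i>t$, it follows that

$$KH=\frac1\pi\int_0^\infty\lambda^{-1/2}(\lambda I+H^{-1}D)^{-1}\,\mathrm d\lambda .$$

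The triangular matrix $H^{-1}D$ has positive eigenvalues, so the right-hand side is its principal inverse square root (Higham, 2008, Chapter 6). Hence $(KH)^2=AH$, that is, $KHK=A$.

(ii) Replacing each $h_j$ by $h_t$ can only increase $K_{ti}$. The substitution $\lambda h_t=\tan^2\theta$ turns the resulting integral into

$$h_t^{-1/2}\,\frac2\pi\int_0^{\pi/2}\cos^{2(t-i)}\theta\,\mathrm d\theta=h_t^{-1/2}f_{t-i}.$$

For the second bound, let $\Theta=\sum_{j=i}^th_jE_j$ with independent standard exponential variables $E_j$. The product in the definition of $K_{ti}$ is $\mathbb Ee^{-\lambda\Theta}$, so $K_{ti}=\pi^{-1/2}\mathbb E\Theta^{-1/2}$. Since $h_j\le h_i$, we have $1+\lambda h_j\ge(1+\lambda h_i)^{h_j/h_i}$. Jensen's inequality then gives

$$\pi K_{ti}^2\le\mathbb E\Theta^{-1}=\int_0^\infty\mathbb Ee^{-\lambda\Theta}\,\mathrm d\lambda\le\int_0^\infty(1+\lambda h_i)^{-(h_i+\cdots+h_t)/h_i}\,\mathrm d\lambda=\frac1{h_{i+1}+\cdots+h_t}.$$

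(iii) Let $L_{tj}=K_{tj}(h_j\phi_j)^{1/2}$ and $R_{ji}=(h_j/\phi_j)^{1/2}K_{ji}$. By (i), $LR=A$, so $Y=L(Rx+\xi/\mu)$. One event at time $i$ shifts $Rx$ by $Re_i$, whose Euclidean norm is at most one. The Rényi divergence between the two distributions of $Rx+\xi/\mu$ is therefore at most $\alpha\mu^2/2$. Data processing gives (1), and the formula for $\sigma_t^2$ is immediate. ∎

### S1.2 Proof of Lemma 1

For a Gaussian counter, let $\Sigma_0/\mu^2$ be the covariance of the first $n$ errors. Condition (1) forces $\Sigma_0$ to be invertible, with $(A^\top\Sigma_0^{-1}A)_{ii}\le1$. Write $B=(W^{1/2}\Sigma_0^{1/2})(\Sigma_0^{-1/2}AQ^{1/2})$. Twice the trace norm of a product is at most the sum of the squared Frobenius norms of its factors. This proves (4) with $d=0$.

The general case has three steps. Lemma S1 bounds a sum of covariances by the privacy parameter. Lemma S2 controls the cubic norm of a family of test matrices. We then bound the covariances from below by linear regression.

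Consider a counter with horizon $n$ that depends on $x$ only through the truncated values $\min(x_i,\bar x)$, for some integer $\bar x$. By (1), its finitely many output distributions are mutually absolutely continuous. They therefore have positive densities $p(y\mid x)$ with respect to a common probability measure. Letting $\alpha\downarrow1$ and taking $\alpha=2$ in (1) shows that, between neighbours, the Kullback–Leibler divergence is at most $\mu^2/2$ and the $\chi^2$ divergence is at most $e^{\mu^2}-1$.

Fix $U>0$. For $0\le u\le U$, let $N$ and $Z$ be independent vectors with independent Poisson coordinates of means $uq_i$ and $(U-u)q_i$. Let $X=N+Z$, and let $Y$ be the output on input $X$. The distribution of $(X,Y)$ does not depend on $u$. Define

$$p_u(y\mid z)=\mathbb E\,p(y\mid z+N),\qquad\rho_i=\frac{p_u(Y\mid Z+e_i)}{p_u(Y\mid Z)},\qquad C(u)=\operatorname{Cov}(\rho).$$

Given $Z$, the output has density $p_u(\cdot\mid Z)$, so $\mathbb E\rho_i=1$.

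**Lemma S1.** *The entries of $C(u)$ lie in $(-1,e^{\mu^2}]$. With $\psi(c)=c-\log(1+c)$,*

$$\int_0^U\sum_{i,j}q_iq_j\,\psi\{C_{ij}(u)\}\,\mathrm du\le\mu^2\Lambda_n/2 .$$

*Proof.* The entry $C_{ii}(u)$ is an average of $\chi^2$ divergences between mixtures of neighbouring output distributions. Joint convexity bounds it by $e^{\mu^2}-1$. The Cauchy–Schwarz inequality extends this bound to $C_{ij}$. Moreover, $1+C_{ij}=\mathbb E\rho_i\rho_j>0$.

Fix $y$. Write $p$, $p_i$ and $p_{ij}$ for the values of $p_u(y\mid\cdot)$ at $Z$, $Z+e_i$ and $Z+e_i+e_j$. Let $\varphi(r,s)=r\log(r/s)-r+s\ge0$ and $F_i(u,y)=\mathbb E\varphi(p_i,p)$. Because of the truncation, $F_i(\cdot,y)$ is a finite sum of smooth functions.

For fixed $z$ and bounded $g$, the Poisson semigroup gives

$$\partial_up_u(y\mid z)=\sum_jq_j\{p_u(y\mid z+e_j)-p_u(y\mid z)\},\qquad\partial_u\mathbb Eg(Z)=-\sum_jq_j\mathbb E\{g(Z+e_j)-g(Z)\}.$$

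Therefore,

$$\begin{aligned}-\partial_uF_i&=\sum_jq_j\,\mathbb E\Big\{\varphi(p_{ij},p_j)-\varphi(p_i,p)-(p_{ij}-p_i)\log\frac{p_i}p-\Big(1-\frac{p_i}p\Big)(p_j-p)\Big\}\\&=\sum_jq_j\,\mathbb E\,\varphi(p_{ij},p_ip_j/p).\end{aligned}$$

Integrate over $u\in[0,U]$ and over $y$, using Tonelli's theorem. Since $F_i(U,y)\ge0$, the left-hand side contributes at most $\int F_i(0,y)$. This is an average of Kullback–Leibler divergences between neighbours, so it is at most $\mu^2/2$.

On the right-hand side, $\mathbb E\int p_{ij}=1$ and $\mathbb E\int p_ip_j/p=1+C_{ij}$. The log-sum inequality gives

$$\mathbb E\int\varphi(p_{ij},p_ip_j/p)\ge\varphi(1,1+C_{ij})=\psi(C_{ij}).$$

Multiplying by $q_i$ and summing over $i$ completes the proof. ∎

The test matrices are

$$M=(B^\top B)^{1/2},\qquad\tilde G(u)=(M^{-1}+uI)^{-1},\qquad G(u)=Q^{-1/2}\tilde G(u)Q^{-1/2}.$$

For a matrix $g$, write $\|g\|_3^3=\sum_{i,j}q_iq_j|g_{ij}|^3$.

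**Lemma S2.** *The entries of $G(u)$ are nonnegative, and*

$$\int_0^\infty\|G(u)\|_3^3\,\mathrm du\le8\epsilon^2\Lambda_n\log(e\Lambda_n/q_n).$$

*Proof.* For $k>0$, let $g_k=(DW^{-1}D^\top+k^2Q)^{-1}$. We have $M^{-2}=Q^{-1/2}DW^{-1}D^\top Q^{-1/2}$ and, for $r,u>0$,

$$\frac1{r+u}=\frac2\pi\int_0^\infty\frac{k^2\,\mathrm dk}{(k^2+u^2)(k^2+r^2)}.$$

Applying this identity to $M^{-1}$ and substituting $k=uv$ gives

$$G(u)=\frac2\pi\int_0^\infty\frac{v^2}{1+v^2}\,u\,g_{uv}\,\mathrm dv.\tag{S1}$$

The matrix $g_k^{-1}$ is positive definite with nonpositive off-diagonal entries. Hence $g_k$, and so $G(u)$, has nonnegative entries. The $i$th row sum of $g_k^{-1}$ is at least $k^2q_i$, which implies

$$\sum_j(g_k)_{ij}q_j\le k^{-2}.\tag{S2}$$

For $z\in\mathbb R^n$, set $z_{n+1}=0$, $\mathcal A=\sum_t(z_t-z_{t+1})^2/w_t$ and $\mathcal B=\sum_tq_tz_t^2$. Then $(g_k)_{ii}=\sup_{z\ne0}z_i^2/(\mathcal A+k^2\mathcal B)$. We use three bounds on $z_i^2$. The first two are $z_i^2\le\mathcal A\sum_tw_t\le\epsilon^2\Lambda_n\mathcal A$ and $z_i^2\le\mathcal B/q_n$. Since $w_t\le\epsilon^2q_{t+1}\le\epsilon^2q_t$, the third is

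$$z_i^2\le\sum_t|z_t-z_{t+1}|\,|z_t+z_{t+1}|\le2\epsilon(\mathcal A\mathcal B)^{1/2}\le(\epsilon/k)(\mathcal A+k^2\mathcal B).$$

Because $g_k$ is positive definite, all its entries are thus at most

$$m_k=\min\{\epsilon^2\Lambda_n,\ \epsilon/k,\ 1/(k^2q_n)\}.$$

By (S2), $\|g_k\|_3^3\le\Lambda_nm_k^2/k^2$. Splitting the integral at $1/(\epsilon\Lambda_n)$ and $1/(\epsilon q_n)$ yields

$$\int_0^\infty k^3\|g_k\|_3^3\,\mathrm dk\le\Lambda_n\int_0^\infty km_k^2\,\mathrm dk=\epsilon^2\Lambda_n\log(e\Lambda_n/q_n).$$

Finally, Minkowski's inequality in (S1) gives

$$\Big(\int_0^\infty\|G(u)\|_3^3\,\mathrm du\Big)^{1/3}\le\frac2\pi\int_0^\infty\frac{v^{2/3}\,\mathrm dv}{1+v^2}\;\Big(\int_0^\infty k^3\|g_k\|_3^3\,\mathrm dk\Big)^{1/3}.$$

The integral over $v$ equals $\pi$. ∎

*Proof of Lemma 1 for arbitrary counters.* We may assume that every $\sigma_t$ is finite. The certificate and the counter are fixed, and constants in this proof may depend on them.

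Given $U\ge1$, run the counter on the input truncated at $\bar x$. This preserves (1). For $\bar x$ large enough, the root mean squared error at time $t$ under the distribution of $X$ is at most $\sigma_t/\mu+1/U$. Let $\Delta=DY-X$ and $\Sigma=\operatorname{Cov}(\Delta)$. Then $A\Delta$ is the vector of errors, and $\Sigma$ is bounded uniformly in $U$.

Fix $u_0>0$, and let $0<u\le u_0\le U$. The statistic $V=DY-Z=N+\Delta$ is a function of $(Z,Y)$. The identity $\mathbb E\{N_ig(N)\}=uq_i\mathbb Eg(N+e_i)$ gives $\mathbb E(N_i\mid Z,Y)=uq_i\rho_i$. Also $\mathbb E(N\mid X,Y)=(u/U)X$, so

$$\operatorname{Cov}(N,\Delta)=(u/U)\operatorname{Cov}(X,\Delta)=O(uU^{-1/2}).$$

Uniformly in $u\le u_0$, we obtain

$$\operatorname{Cov}(\rho,V)=(uQ)^{-1}\operatorname{Cov}(N,V)=I+O(U^{-1/2}),\qquad\operatorname{Cov}(V)=uQ+\Sigma+O(U^{-1/2}).$$

Write $G=G(u)$. Since $\operatorname{Cov}(\rho-GV)$ is positive semidefinite,

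$$C(u)\succeq2G-G(uQ+\Sigma)G+O(U^{-1/2}).\tag{S3}$$

Next, for $g\ge0$ and $-1<c\le e^{\mu^2}$,

$$\psi(c)\ge gc-g^2/2-4e^{\mu^2}g^3.\tag{S4}$$

Indeed, if $g\le1/2$, then $\sup_c\{gc-\psi(c)\}=-g-\log(1-g)\le g^2/2+2g^3/3$. If $g>1/2$, then $gc\le4e^{\mu^2}g^3$ and $\psi(c)\ge0$.

Apply (S4) with $g=G_{ij}$ and $c=C_{ij}$, and then use (S3) together with $QGQ\succeq0$. With $\tilde\Sigma=Q^{-1/2}\Sigma Q^{-1/2}$, this gives

$$\sum_{i,j}q_iq_j\psi(C_{ij})\ge\operatorname{tr}\big(\tfrac32\tilde G^2-u\tilde G^3\big)-\operatorname{tr}(\tilde G^3\tilde\Sigma)-4e^{\mu^2}\|G\|_3^3+O(U^{-1/2}).\tag{S5}$$

Diagonalizing $M$ shows that

$$\int_0^\infty\tilde G^2\,\mathrm du=M,\qquad\int_0^\infty u\tilde G^3\,\mathrm du=\frac M2,\qquad\int_0^\infty\tilde G^3\,\mathrm du=\frac{M^2}2.$$

In particular,

$$2\int_0^{u_0}\operatorname{tr}(\tilde G^3\tilde\Sigma)\,\mathrm du\le\operatorname{tr}(M^2\tilde\Sigma)=\operatorname{tr}(WA\Sigma A^\top)\le\sum_tw_t(\sigma_t/\mu+1/U)^2 .$$

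Integrate (S5) over $(0,u_0]$, and apply Lemmas S1 and S2, recalling that $\psi\ge0$. Let $U\to\infty$, and then $u_0\to\infty$. Since $\operatorname{tr}M=\|B\|_*$, we obtain

$$\mu^2\Lambda_n+\mu^{-2}\sum_tw_t\sigma_t^2\ge2\|B\|_*-64e^{\mu^2}\epsilon^2\Lambda_n\log(e\Lambda_n/q_n).$$

Replacing $(q,w,\epsilon)$ by $(q/\mu^2,\mu^2w,\mu^2\epsilon)$ leaves $B$ unchanged and gives (4). ∎

### S1.3 Proof of Lemma 2

We express the trace norm through the prediction variances of a Kalman filter. We then compare that filter with stationary ones, for which the following bound applies.

**Lemma S3.** *For $a\in(0,1)$ and $\lambda=(1-a)^{1/2}$,*

$$\frac12\int_{-\pi}^\pi|1-\lambda e^{\mathrm i\omega}|^{-1}\,\mathrm d\omega\ge\log(16/a).$$

*Proof.* By Parseval's identity, the left-hand side is $\pi\sum_{r\ge0}f_r^2(1-a)^r$. For $r\ge1$, the numbers $1/r-\pi f_r^2$ are nonnegative, by Proposition 1(ii) with a constant clock. By (3), their sum is $\pi-\log16$. The series is therefore at least $\pi+\log(1/a)-(\pi-\log16)$. ∎

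*Proof of Lemma 2.* For $s\ge0$,

$$\int_0^\infty\log(1+k^2s^2)\,\frac{\mathrm dk}{k^2}=\pi s.\tag{S6}$$

Summing over the singular values of $B$ gives the formula of Coulson (1940),

$$\pi\|B\|_*=\int_0^\infty\log\det(I+k^2BB^\top)\,\frac{\mathrm dk}{k^2}.$$

Let $(\zeta_t)$ be a Gaussian random walk from zero with increment variances $q_t$. Let $O_t=kw_t^{1/2}\zeta_t+\xi_t$, with independent standard normal $\xi_t$. The vector $O$ has covariance $I+k^2BB^\top$, whose determinant is the product of the successive conditional variances.

Define $v_t=\operatorname{Var}(\zeta_t\mid O_1,\ldots,O_{t-1})/\Lambda_t$. Since $w_t\Lambda_t=a_t\beta_t^2$, Gaussian conditioning gives $v_1=1$ and

$$\det(I+k^2BB^\top)=\prod_{t=1}^n(1+k^2\beta_t^2a_tv_t),\qquad v_{t+1}=a_t+\frac{(1-a_t)v_t}{1+k^2\beta_t^2a_tv_t}.$$

For $a\in(0,1)$ and $\kappa>0$, the increasing map $v\mapsto a+(1-a)v/(1+\kappa^2av)$ has a unique fixed point $v(a,\kappa)$ in $(a,1)$. It solves

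$$\kappa^2v(v-a)=1-v.\tag{S7}$$

By (S7), $v(a,\kappa)$ increases with $a$ and decreases with $\kappa$. The sequence $a_t$ is nonincreasing because $q_t$ is, and $\beta_t$ is nondecreasing. Induction therefore gives $v_t\ge v(a_t,k\beta_t)$. After the substitution $\kappa=k\beta_t$ in each term,

$$\pi\|B\|_*\ge\sum_t\beta_t\int_0^\infty\log\{1+\kappa^2a_tv(a_t,\kappa)\}\,\frac{\mathrm d\kappa}{\kappa^2}.\tag{S8}$$

Let $c=1+\kappa^2a\,v(a,\kappa)$ and $\lambda=(1-a)^{1/2}$. Equation (S7) implies $c+\lambda^2/c=1+\lambda^2+\kappa^2a^2$. Hence

$$|1-\lambda e^{\mathrm i\omega}|^2+\kappa^2a^2=c\,|1-(\lambda/c)e^{\mathrm i\omega}|^2.$$

The function $\log|1-re^{\mathrm i\omega}|$ has mean zero over $\omega$ when $0\le r<1$, so

$$\log c=\frac1{2\pi}\int_{-\pi}^\pi\log\Big(1+\frac{\kappa^2a^2}{|1-\lambda e^{\mathrm i\omega}|^2}\Big)\mathrm d\omega .$$

By Tonelli's theorem, (S6) and Lemma S3, the $t$th integral in (S8) is at least $a_t\log(16/a_t)$. ∎

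### S1.4 Proof of Proposition 2

For the upper bound, take $h_j=1$ and $\phi_j=\sum_{r<T}f_r^2$ for $j\le T$ in Proposition 1(iii). Then $\sigma_t\le\sum_{r<T}f_r^2$ for $t\le T$, and (3) applies.

For the lower bound, let $T\ge2$ and take $q_t=1$ and $w_t=\epsilon^2t/(t+1)$, with $\epsilon=\pi/\log T$. Then $a_t=1/(t+1)$ and $\beta_t=\epsilon t$. Lemma 2 gives

$$\|B\|_*\ge\frac{\epsilon T}\pi\{\log T-O(1)\}=T\{1-O(1/\log T)\}.$$

The remainder in (4) is $O(T/\log T)$. Dividing (4) by $T$ yields $\epsilon^2\max_{t\le T}\sigma_t^2\ge1-O(1/\log T)$, which proves the claim. ∎

### S1.5 Proof of Proposition 3

We use the first bound in Proposition 1(ii) near the diagonal and the second bound away from it. The Euler constants in the two resulting sums cancel.

We first index the clock by the integers $t\ge17$. Set $s_t=\log\phi(t)$ and $h_t=s_t-s_{t-1}$. The function $\phi$ is increasing and concave, so $(h_t)$ is a clock. Differentiation gives

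$$1/h_t=t\{\log t+\log\log t+O(1)\},\qquad h_j/h_t=1+O(|j-t|/t)\quad\text{for }|j-t|\le t^{1/2}.$$

Consequently,

$$\pi\phi(t)-\log(16/h_t)\sim\frac{\log\log t}{\log t}.\tag{S9}$$

Let $J(y)=e^{-y}/y$. This function is decreasing, and $\int_y^\infty J=-\log y-\gamma+O(y)$ as $y\downarrow0$. With $N=\lfloor t^{1/2}\rfloor$, both $s_{t+N}-s_t$ and $s_t-s_{t-N}$ equal $Nh_t\{1+O(t^{-1/2})\}$. If $y$ is either of these two numbers, (3) gives

$$\pi\sum_{r=0}^Nf_r^2+\int_y^\infty J=\log(16/h_t)+O(t^{-1/2}).\tag{S10}$$

*Sensitivity.* By Proposition 1(ii),

$$\pi\phi(t)\sum_{j\ge t}\frac{K_{jt}^2h_j}{\phi(j)}\le\pi\sum_{r=0}^Nf_r^2+\sum_{j>t+N}h_jJ(s_j-s_t).$$

The last sum is at most the integral of $J$ over $(s_{t+N}-s_t,\infty)$. By (S9) and (S10), $\sum_{j\ge t}K_{jt}^2h_j/\phi(j)\le1$ for all large $t$.

*Variance.* In the same way,

$$\frac\pi{\phi(t)}\sum_{j\le t}K_{tj}^2h_j\phi(j)\le\frac{h_{t-N}}{h_t}\,\pi\sum_{r=0}^Nf_r^2+\sum_{j<t-N}h_jJ(s_t-s_j).\tag{S11}$$

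Removing the factor $h_{t-N}/h_t$ costs $O(t^{-1/2}\log t)$. With $h_{j+1}$ in place of $h_j$, the last sum is at most the integral of $J$ over $(s_t-s_{t-N},\infty)$, which is $O(\log t)$. This replacement costs

$$O\Big\{\sum_{j<t-N}j^{-1}h_{j+1}J(s_t-s_j)\Big\}.$$

The terms with $j\ge t^{1/2}$ contribute $O(t^{-1/2}\log t)$. For $j<t^{1/2}$ and large $t$, we have $s_t-s_j\ge1/2$, so $J(s_t-s_j)\le2\phi(j)/\phi(t)$. Since $h_{j+1}\phi(j)=O(1/j)$, these terms contribute $O(1/\log t)$.

By (S10), the right-hand side of (S11) is thus at most $\log(16/h_t)+O(1/\log t)$. By (S9), $\sum_{j\le t}K_{tj}^2h_j\phi(j)\le\phi(t)^2$ for all large $t$.

Choose $t_0\ge16$ so that the sensitivity and variance bounds hold for all $t>t_0$, and discard the indices up to $t_0$. The entry $K_{ti}$ involves only $h_i,\ldots,h_t$. The remaining sensitivities are therefore unchanged, and the variances can only decrease. Relabelling the indices proves the proposition. ∎

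### S1.6 Proof of Proposition 4

Let $m=\lceil n^\delta\rceil$. Restrict the counter to streams that vanish outside $[m,n]$, and to its outputs at these times. The restriction is again a counter, and it is Gaussian if the original one is.

We index the certificate by $t\ge m$. With $\ell_t=\log t$, take

$$q_t=\log\frac t{t-1},\qquad\Lambda_t=\log\frac t{m-1},\qquad\nu_t=\frac{a_t\Lambda_t}{\ell_t}=\frac{q_{t+1}(1-a_t)}{\ell_t},\qquad w_t=\frac{\pi^2\nu_t}{\ell_t}.$$

Then $\beta_t=\pi\Lambda_t/\ell_t$ is increasing, and $a_t\beta_t=\pi\nu_t$. The assumption of Lemma 1 holds with $\epsilon=\pi/\ell_m$. Since $\Lambda_n\le\log n$ and $q_n\ge1/n$, the remainder in (4) is at most $d\pi^2/\delta^2+o(1)$. Here and below, $o(1)$ refers to $n\to\infty$ and is uniform over counters.

The monotonicity of $q_t$ gives $a_t\le1/(t-m+2)$. Also $q_{t+1}\le1/t$. It follows that $\sum_{t=m}^nq_{t+1}a_t\le(1+\log n)/m=o(1)$, and hence

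$$\Lambda_n=\sum_{t=m}^n\nu_t\ell_t+o(1),\qquad\sum_{t=m}^n\nu_t=\log(1/\delta)+o(1).$$

Lemmas 1 and 2, together with $1/a_t\ge t\Lambda_t$, now give

$$\sum_{t=m}^n\nu_t\Big\{\ell_t+\frac{\pi^2\sigma_t^2}{\ell_t}-2\log(16\,t\Lambda_t)\Big\}\ge-\frac{d\pi^2}{\delta^2}-o(1).\tag{S12}$$

Suppose that $\pi\sigma_t\le\ell_t+\log(16\ell_t)+b$ throughout $[m,n]$. Expanding the square bounds the expression in braces by $2b+2\log(\ell_t/\Lambda_t)+o(1)$, uniformly in $t$.

We have $\nu_t\le1/(t\ell_t)$, and $\log(\ell_t/\Lambda_t)/(t\ell_t)$ is positive and decreasing for real $t>m-1$. Comparing the sum with an integral and substituting $v=\log(m-1)/\log t$ gives

$$\sum_{t=m}^n\nu_t\log\frac{\ell_t}{\Lambda_t}\le\int_0^1\frac{-\log(1-v)}v\,\mathrm dv=\frac{\pi^2}6.$$

Thus (S12) implies

$$2b\log(1/\delta)+\pi^2/3\ge-d\pi^2/\delta^2-o(1).$$

For large $n$, this contradicts the choice of $b$. ∎

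### S1.7 Proof of Theorem 1

(i) By Propositions 2 and 3, the counter of Proposition 3 has regret at most $\pi^{-1}\log\log t+O(1)$ for $t\ge3$. Its regret at $t\le2$ is bounded. This gives the upper bound on $\Gamma_T$.

Conversely, apply Proposition 4 with $n=T$ and $\delta=1/2$. For large $T$, every counter with horizon $T$ has a time $t\in[T^{1/2},T]$ at which $\pi\sigma_t\ge\log t+\log\log t-O(1)$. By Proposition 2, its regret at that time is at least $\pi^{-1}\log\log T-O(1)$.

(ii) Proposition 4 with $d=0$ shows that the left-hand side of (5) is at least $-\pi/\{6\log(1/\delta)\}$ for every $\delta\in(0,1)$. Letting $\delta\to0$ proves (5). Proposition 3 gives equality.

(iii) Take $d=64\mu^2e^{\mu^2}$ and $\delta=\min(1/2,d^{1/2})$ in Proposition 4. The claim then holds with

$$c_\mu=\frac{\pi(1+3d/\delta^2)}{6\log(1/\delta)},$$

which tends to zero with $\mu$. ∎
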